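\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\Cp}{\operatorname{cap}}

\begin{document}
\title{Bounding Vassiliev Invariants by Differentiating Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bar-Natan's theorem that a Vassiliev invariant
of type $m$ is $O(n^m)$ on knots with $n$ crossings. A type $m$ invariant
of tangles has finitely many ``partial derivatives'', which are type
$m-1$ invariants of tangles with one more strand, and the bound follows
by induction on $m$, as it does for polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a knot invariant $V$ of type $m$, taking values in a normed vector
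space (for background see \cite{BN1,BL,CDM,Va}). This note gives a new
proof of the three theorems of Bar-Natan's paper~\cite{BN2}. In all of
them $n\geq1$, and double points are not counted as crossings.

\begin{theorem}\label{compute}
Given the values of $V$ on a certain finite list of knots, $O(n^m)$ steps
suffice to compute $V$ on any knot diagram with $n$ crossings.
\end{theorem}

\begin{theorem}\label{knots}
There is a constant $C$ such that $|V(K)|\leq Cn^m$ for every knot
diagram $K$ with $n$ crossings.
\end{theorem}

\begin{theorem}\label{singular}
There is a constant $C$ such that $|V(K)|\leq Cn^{m-k}$ for every
singular knot diagram $K$ with $k$ double points and $n$ crossings.
\end{theorem}

The main statement is Theorem~\ref{singular}, whose case $k=0$ is
Theorem~\ref{knots}. It is proved from the definitions in
Sections~\ref{method} and~\ref{lemmas}. In Section~\ref{effective} we
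read Theorem~\ref{compute} off the same argument.

Lin and Wang \cite[Conjecture 4.6]{LW} conjectured Theorem~\ref{knots}.
Bar-Natan proves it by joining any $k$-singular knot to a fixed
representative of its chord diagram, using $O(n)$ crossing changes on
diagrams with $O(n)$ crossings. To do so he makes the height function
monotone except for dives at the double points, constructs disjoint paths
from the double points to a line while controlling their intersections
with the diagram, pulls the double points along these paths, and finally
permutes and rotates them into position.

We do not bring singular knots to any standard form. As soon as a double
point appears, we slide it to the beginning of its own strand, cut it
off, and regard it as part of the \emph{invariant}. This lowers the type
by one and multiplies the number of crossings by at most $9$. There are
no chord diagrams and no paths to construct, and the only objects ever
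compared with each other are two descending tangles without double
points.

\begin{remark}
The theorems also follow from Goussarov's theorem that $V$ has a Gauss
diagram formula \cite{GPV}, which is the starting point of the faster
algorithm in \cite{BBHS}. The proofs of that theorem in \cite{GPV,Ro}
extend $V$ to non-realizable diagrams by an iterated reduction to
descending singular diagrams, and then show that the resulting formula
has no terms of high degree. We do not use it; in fact it drops out of
our induction (Section~\ref{gauss}). There are easy analogues for clasp
diagrams \cite{Hu,MP}, but these bound $V$ in terms of the number of
clasps instead of the number of crossings. Polynomial bounds and
algorithms were also obtained by Stanford \cite{St}, whose paper I have
not been able to consult.
\end{remark}

\subsection{Acknowledgement}
The geometric ingredients are borrowed. Telescoping along crossing
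changes goes back to \cite{Va,BL}, and the analogy between double points
and derivatives is in \cite{BN1}. Moving double points to the edge of the
picture is an idea of \cite{BN2}, which also uses the classical lifting
argument in the proof of Lemma~\ref{descend}. Sliding crossings past
double points is a step in \cite{GPV,Ro}, and \cite{Ro} treats tangles as
well as knots. What I have not seen elsewhere is the induction on the
type, over all numbers of strands at once, by means of the operators
$\partial_j$ below.

\section{The method of proof}\label{method}

The induction increases the number of strands, so we work with tangles.
An \emph{$r$-tangle} consists of $r$ disjoint oriented arcs, its
\emph{strands}, properly embedded in the half space
$\{y\geq0\}\subset\mathbb R^3$, with one end on each of the vertical
lines $\{(j,0)\}\times\mathbb R$, $1\leq j\leq 2r$. There are no closed
components. Isotopies keep each end on its line, and diagrams are drawn
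in the upper half of the $xy$-plane. The \emph{pattern} of a tangle
records where each strand starts and finishes. For given $r$ there are
finitely many patterns.

An invariant $W$ of $r$-tangles extends to singular $r$-tangles by the
rule $W(T_\times)=W(T_+)-W(T_-)$, where $T_\pm$ are the positive and
negative resolutions of a double point of $T_\times$. It is of \emph{type
$m$} if it vanishes whenever there are more than $m$ double points. In
particular, type $-1$ means $W=0$.

\begin{definition}
Let $T$ be an $(r+1)$-tangle, possibly singular, and let $1\leq j\leq2r$.
Suppose that a strand finishes at one of the ends $j$, $j+2$ and that a
different strand starts at the other. Add a strip below the diagram,
join the ends $j$ and $j+2$ by an arc in this strip, and prolong the
other ends across it. The new arc meets the prolongation of the end $j+1$
once, and we make this intersection a double point. After renumbering the
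ends we have a singular $r$-tangle $\Cp_jT$. For an invariant $W$ of
$r$-tangles, set
\[ (\partial_jW)(T)=W(\Cp_jT), \]
and set $(\partial_jW)(T)=0$ if the pattern of $T$ does not allow the
cap.
\end{definition}

Capping respects isotopy, commutes with resolving the double points of
$T$, and adds one double point. Thus \emph{if $W$ is a type $m$ invariant
of $r$-tangles, $m\geq0$, then $\partial_jW$ is a type $m-1$ invariant of
$(r+1)$-tangles}. The first lemma says that these $2r$ derivatives
account for all values of $W$ on singular tangles.

\begin{lemma}\label{slide}
An $r$-tangle diagram $T$ with $k\geq1$ double points and $n$ crossings
is isotopic to $\Cp_jT'$, for some $j$ and some $(r+1)$-tangle diagram
$T'$ with $k-1$ double points and at most $9n$ crossings.
\end{lemma}

The second lemma is classical. In a diagram without double points, travel
along the strands one after another, in the order of their starting
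points. Call a crossing \emph{bad} if it is first reached along its lower
branch, and call the diagram \emph{descending} if no crossing is bad.

\begin{lemma}\label{descend}
Descending diagrams with the same pattern represent isotopic tangles.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{singular}]
Joining the two ends of a $1$-tangle makes $V$ a type $m$ invariant of
$1$-tangles, and a singular knot diagram can be cut open at an outermost
edge without adding crossings. So it is enough to prove the following.
\begin{quote}\em
For every $r$ and every type $m$ invariant $W$ of $r$-tangles there is a
constant $C$ such that $|W(T)|\leq Cn^{m-k}$ whenever $n\geq1$ and $T$ is
a diagram with $k$ double points and at most $n$ crossings.
\end{quote}
We use induction on $m$, the case $m=-1$ being trivial. Let $m\geq0$, and
let $C'$ be a constant that serves for all of
$\partial_1W,\dots,\partial_{2r}W$. If $k\geq1$, Lemma~\ref{slide} gives
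\begin{equation}\label{one}
 |W(T)|=|(\partial_jW)(T')|\leq C'(9n)^{(m-1)-(k-1)}\leq 9^mC'n^{m-k}.
\end{equation}
If $k=0$, change the bad crossings one at a time, in the order in which
they are first reached, to arrive at a descending diagram $T^\downarrow$.
Then
\begin{equation}\label{two}
 W(T)=W(T^\downarrow)+\sum_{c\text{ bad}}\epsilon_c\,W(T_c),
\end{equation}
where $\epsilon_c$ is the sign of $c$ in $T$, and $T_c$ is the diagram
with one double point seen at the moment when $c$ is changed. By
Lemma~\ref{descend}, $|W(T^\downarrow)|$ takes only finitely many values;
let $A$ be the largest. Applying \eqref{one} to each $T_c$ we get
\[ |W(T)|\leq A+n\cdot9^mC'n^{m-1}\leq(A+9^mC')\,n^m. \]
So $C=A+9^mC'$ works for all $k$.
\end{proof}

\section{Proofs of the Lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma~\ref{slide}]
Choose a strand that passes through a double point, and say it starts at
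the end $j$. Let $\alpha$ be its initial arc, up to the first double
point $p$ that it reaches. We may assume that both branches are
horizontal near $p$, and that they are straight and perpendicular there.
The interior of $\alpha$ contains no double points. Hence if we prolong
$\alpha$ slightly past $p$ and thicken it horizontally, we get a narrow
embedded band which meets the tangle only in its core and in one
transverse segment $\beta$ through $p$. (It does not matter whether
$\alpha$ and $\beta$ lie on the same strand.)

Within the band, push the middle of $\beta$ back along $\alpha$ until it
almost reaches the boundary, as in Figure~\ref{finger}. This is an
isotopy of the singular tangle. It turns $\beta$ into a finger that runs
back along one side of $\alpha$, meets $\alpha$ in the double point, and
returns along the other side.

\begin{figure}[htb]
\begin{tikzpicture}[scale=1.1]
 \draw (-1.5,0)--(1.5,0);
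 \draw[thick,->] (0,0)--(0,2.8);
 \draw[white,line width=7pt] (-1.2,1.4)--(1.2,1.4);
 \draw[thick] (-1.2,1.4)--(1.2,1.4);
 \draw[thick,->] (-1.2,2.2)--(1.2,2.2);
 \fill (0,2.2) circle (2.2pt);
 \node[above right] at (0,2.2) {$p$};
 \node[above] at (-0.4,2.2) {$\beta$};
 \node[right] at (0,0.7) {$\alpha$};
 \node[below] at (0,0) {$j$};
 \draw[->] (2,1.4)--(3,1.4);
 \begin{scope}[xshift=5cm]
  \draw (-1.5,0)--(1.5,0);
  \draw[thick,->] (0,0)--(0,2.8);
  \draw[thick,->,rounded corners=4pt]
   (-1.2,2.2)--(-0.3,2.2)--(-0.3,0.3)--(0.3,0.3)--(0.3,2.2)--(1.2,2.2);
  \draw[white,line width=7pt] (-1.2,1.4)--(1.2,1.4);
  \draw[thick] (-1.2,1.4)--(1.2,1.4);
  \fill (0,0.3) circle (2.2pt);
  \draw[dashed] (-1.5,0.7)--(1.5,0.7);
  \node[below] at (0,0) {$j$};
 \end{scope}
\end{tikzpicture}
\caption{Sliding a double point to the start of its strand. The part
above the dashed line is $T'$.}\label{finger}
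\end{figure}

Now cut off a strip along the boundary which contains the tip of the
finger, but no crossing and no other double point, and call the rest
$T'$. One strand has been cut in two, so $T'$ is an $(r+1)$-tangle, with
$k-1$ double points. Its two new ends lie on either side of the start of
$\alpha$, so putting the strip back gives $\Cp_jT'$. Finally, in the
diagram we have merely replaced $\alpha$ by three parallel copies. A
crossing of $T$ therefore becomes $1$, $3$ or $9$ crossings of $T'$,
according as none, one or both of its branches lie on $\alpha$, and $T'$
has no other crossings.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{descend}]
In both diagrams parametrize the $i$th strand by $[2i,2i+1]$. This gives
two maps $\gamma_0,\gamma_1$ from a union of intervals to the half plane,
which agree at the endpoints because the patterns agree. For
$0\leq t\leq1$ the map
\[ s\longmapsto\bigl((1-t)\gamma_0(s)+t\gamma_1(s),\,-s\bigr) \]
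is an embedding, as its last coordinate shows, and by convexity it lies
in $\{y>0\}$ except at the ends. Since the diagrams are descending, the
tangles at $t=0$ and $t=1$ are the ones they represent.
\end{proof}

\section{Making the proof effective}\label{effective}

The \emph{Gauss diagram} $G(T)$ of a diagram $T$ without double points
has an oriented interval for each strand, labelled by its two ends, and
an arrow for each crossing, which points from the upper passage to the
lower one and carries the sign of the crossing. The direction and sign of
an arrow determine from which side each branch crosses the other. For a
set $S$ of crossings, $G(T)|_S$ is obtained by erasing the arrows not in
$S$.

Apply the construction of Lemma~\ref{slide} to each $T_c$ in \eqref{two},
with $\alpha$ ending at the first passage through $c$. The result is a
recursion in which no double points appear:
\begin{equation}\label{three}
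 W(T)=W(T^\downarrow)+\sum_{c\text{ bad}}\epsilon_c\,
      (\partial_{j_c}W)(T_c').
\end{equation}
By that construction, $G(T'_c)$ is obtained from $G(T)$ as follows.
\begin{enumerate}
\item[(a)] Reverse the direction and sign of each bad arrow first reached
before $c$.
\item[(b)] Cut at the second passage through $c$, and erase $c$. Append a
backward copy of $\alpha$ to the incoming piece, and prefix a forward
copy to the outgoing piece. The new ends are numbered $j_c$ and $j_c+2$;
the side from which $\beta$ crosses $\alpha$ decides which is which.
\item[(c)] Replace each remaining arrow $d$ by its $1$, $3$ or $9$
\emph{children}, one from each copy of its upper branch to each copy of
its lower branch. A child has the sign of $d$, reversed once for each
backward copy involved. A passage across $\alpha$ becomes three
consecutive passages, whose order is decided by the sides from which this
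passage and $\beta$ cross $\alpha$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{compute}}
We store Gauss diagrams as lists. A step is an operation on indices into
these lists, or an addition or subtraction of values. We show by
induction on $m$ that a type $m$ invariant $W$ of $r$-tangles can be
computed in $O(n^m)$ steps from $G(T)$.

The term $W(T^\downarrow)$ is looked up in a finite table indexed by
patterns. For $m=0$ it is the only term of \eqref{three}, so a type $0$
invariant depends only on the pattern. For $m=1$, therefore, each term of
the sum requires only $\epsilon_c$, $j_c$ and the pattern of $T'_c$. By
(b) these are found in $O(1)$ steps, for a total of $O(n)$. For $m\geq2$
we write out each $G(T'_c)$ by (a)--(c) in $O(n)$ steps and use the
induction hypothesis, for a total of $n\cdot O(n+(9n)^{m-1})=O(n^m)$.

When $W=V$, the tables list the values of the finitely many invariants
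$\partial_{j_i}\cdots\partial_{j_1}V$, $0\leq i\leq m$, on one descending
tangle of each pattern. Each entry is zero or the value of $V$ on a fixed
singular knot, which is a signed sum of its values on fixed knots.\qed

\subsection{A by-product}\label{gauss}
The same recursion proves Goussarov's theorem \cite{GPV} and its
extension to tangles (compare \cite{Ro}): \emph{for every type $m$
invariant $W$ of $r$-tangles there is a function $w$ on Gauss diagrams
such that
\[ W(T)=\sum_{|S|\leq m}w\bigl(G(T)|_S\bigr) \]
for every diagram $T$ without double points, where $S$ runs over sets of
crossings of $T$.}

This is trivial for $m=-1$. For $m\geq0$, let $w_j$ be such a function
for $\partial_jW$ and substitute in \eqref{three}. The sum becomes a sum
of terms $\epsilon_cw_{j_c}(G(T'_c)|_{S'})$, with $c$ bad and
$|S'|\leq m-1$. Assign such a term to the set $S$ consisting of $c$ and
the parents of the arrows in $S'$, so that $|S|\leq m$. Assign
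$W(T^\downarrow)$ to $S=\emptyset$. Whether an arrow is bad does not
depend on the other arrows, and rules (a)--(c) commute with erasing an
arrow other than $c$ together with its children. Hence the sum of the
terms assigned to $S$ depends only on $G(T)|_S$, and we take it as
$w(G(T)|_S)$.\qed

\end{document}
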